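\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{a4wide}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\S}{\mathbb{S}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Degree one minimizers by M\"obius averaging]{Degree one $W^{s,1/s}$-minimizers between circles by M\"obius averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that for $s\in[\frac16,1)$ the degree one maps $\S^1\to\S^1$ of least $W^{s,\frac1s}$-energy are exactly the M\"obius transforms. Martino, Mazowiecka and Schikorra proved this first for $s$ near $\frac12$ and then for $s\ge\frac14$. At $s=\frac16$ the claim reduces to a polynomial identity. All larger $s$ follow at once by averaging over M\"obius transforms of the target.
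\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $s\in(0,1)$ and $p=\frac1s$. The energy of a measurable map $u\colon\S^1\to\S^1\subset\C$ is
\[
E_s(u)\coloneqq\iint_{\S^1\times\S^1}\frac{|u(x)-u(y)|^{p}}{|x-y|^2}\dd x\dd y ,
\]
where distances are chordal and integration is with respect to arclength. The maps of finite energy, identified when they agree a.e., form the space $W^{s,\frac1s}(\S^1,\S^1)$. They have a degree, whose definition is recalled in Section~\ref{s:prelim}.

Let $\D$ be the open unit disc. The group $\M$ of M\"obius transforms consists of the maps $e^{i\alpha}m_b$, where $\alpha\in\R$ and
\[
m_b(z)\coloneqq\frac{z+b}{1+\overline bz},\qquad b\in\D .
\]
The problem is to compute
\[
\#_sd\coloneqq\inf\big\{E_s(u): u\in W^{s,\frac1s}(\S^1,\S^1),\ \deg u=d\big\}
\]
and to find the maps that attain it, see \cite[Open Problems 23 and 24]{BM}. We consider $d=1$. The answer for $s=\frac12$ is classical \cite{M07}, and the existence of minimizers for various other $s$ was shown in \cite{M15,MS,KM}.

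Martino, Mazowiecka and Schikorra \cite[Theorem 1.3]{MMSa} proved that there is a $\delta>0$ such that, for $|s-\frac12|<\delta$, one has $\#_s1=E_s(\id)$ and every degree one minimizer lies in $\M$. Their proof combines the second variation at $\id$, stability in $s$, and Lipschitz estimates for minimizers. They also showed that $\id$ is not minimizing for $s<\frac18$.

The closest earlier work is their sequel \cite{MMSb}, which identifies the minimizers of every degree for $1<p\le4$. There $|\xi-\eta|^p$ is expanded in a series of the squares $|\xi^n-\eta^n|^2$. The coefficients are quotients of Gamma functions, and all but the first change sign as $p$ crosses $2$. For $p>2$ the negative terms are controlled by comparing the $H^{1/2}$-defects of $u^n$ and $u$, and a regularity theorem is used to place minimizers in $H^{1/2}$.

The purpose of this note is to give an elementary proof of the degree one theorem. It also covers a larger range of $s$.

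\begin{theorem}\label{th:main}
Let $s\in[\frac16,1)$ and let $u\in W^{s,\frac1s}(\S^1,\S^1)$ have degree one. Then
\[
E_s(u)\ge E_s(\id),
\]
with equality if and only if $u\in\M$.
\end{theorem}

In particular, \cite[Theorem 1.3]{MMSa} holds with $\delta=\frac13$.

The proof starts from $s=\frac16$ instead of $s=\frac12$. For this exponent, once $u$ is normalized to have mean zero, the excess $E_{1/6}(u)-E_{1/6}(\id)$ is a sum of two visibly nonnegative terms. We then show that for every $s>\frac16$ there is a \emph{positive} measure $\mu$ on $\D$, independent of $u$, such that
\[
E_s(u)=\int_\D E_{1/6}(m_b\circ u)\dd\mu(b).
\]
The inequality and its equality case both pass through this formula. The argument applies directly to every map of finite energy and makes no distinction between $p<2$ and $p>2$. It needs no regularity theory, smooth approximation, series expansion or special function, and it does not use the case $s=\frac12$.

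Some of the ideas are borrowed. The mean zero normalization is Hersch's center of mass argument \cite{H}. It is used for degree one maps of $\S^2$ in \cite{HZ}, and the behavior of harmonic extensions behind it is studied in \cite{BN2}. Writing $|\xi-\eta|^p$ as a superposition of simpler quantities is the strategy of \cite{MMSb}, with powers in place of M\"obius transforms and with coefficients of both signs. To construct $\mu$ we use the classical fact that the convolution of two point-pair invariants is again one, cf.\ \cite{S}. No result of \cite{MMSa,MMSb} enters the proof of Theorem~\ref{th:main}.

\medskip
\noindent{\bf Outline.}
Section~\ref{s:prelim} recalls M\"obius transforms and the degree, and provides the normalization. Section~\ref{s:six} treats $s=\frac16$, and Section~\ref{s:average} constructs $\mu$. The two are combined in Section~\ref{s:proof}. Section~\ref{s:consequences} records a monotonicity property of $\#_sd$ that comes with the method.

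\section{Preliminaries}\label{s:prelim}

\subsection{M\"obius transforms}
We have $m_b^{-1}=m_{-b}$, and for $z,w\in\overline\D$ a direct computation gives
\begin{equation}\label{eq:mob}
\begin{gathered}
|m_b(z)-m_b(w)|=\frac{(1-|b|^2)\,|z-w|}{|1+\overline bz|\,|1+\overline bw|},\\
|m_b'(z)|=\frac{1-|b|^2}{|1+\overline bz|^2},\qquad 1-|m_b(z)|^2=|m_b'(z)|\,(1-|z|^2).
\end{gathered}
\end{equation}
Thus $m_b$ is Lipschitz on $\overline\D$, and $\M$ preserves the measure $|x-y|^{-2}\dd x\dd y$ on $\S^1\times\S^1$. Hence
\begin{equation}\label{eq:inv}
E_s(u\circ\phi)=E_s(u)\quad\text{and}\quad E_s(\phi)=E_s(\id)\qquad\text{for all }\phi\in\M .
\end{equation}
Note that $E_s(\id)=\iint|x-y|^{p-2}\dd x\dd y$ is finite, because $p>1$.

By \eqref{eq:mob}, the group $\M$ also preserves the function $\rho$ on $\D\times\D$ and the measure $\lambda$ on $\D$ given by
\[
\rho(z,w)\coloneqq\frac{|z-w|}{\sqrt{(1-|z|^2)(1-|w|^2)}},\qquad
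\mathrm d\lambda(z)\coloneqq\frac{\mathrm dA(z)}{\pi(1-|z|^2)^2},
\]
where $\mathrm dA$ is area measure. Any pair $(z,w)$ can be moved by $\M$ to a pair $(0,r)$ with $0\le r<1$, and $r$ is determined by $\rho(z,w)=r/\sqrt{1-r^2}$. Therefore \emph{every $\M$-invariant function on $\D\times\D$ is a function of $\rho$}.

\subsection{Degree and center of mass}
Let $u\in W^{s,\frac1s}(\S^1,\S^1)$. For $\eps\in(0,1)$ let $I_\eps(x)$ be the arc of length $2\eps$ centered at $x$, and let $u_\eps(x)$ be the mean of $u$ over this arc. By absolute continuity of the integral,
\[
\omega(\eps)\coloneqq\sup_{x\in\S^1}\int_{I_\eps(x)}\int_{\S^1}\frac{|u(y)-u(z)|^p}{|y-z|^2}\dd z\dd y\xrightarrow{\ \eps\to0\ }0 .
\]
Since $|y-z|\le2\eps$ for $y,z\in I_\eps(x)$, Jensen's inequality gives
\begin{equation}\label{eq:vmo}
\frac1{2\eps}\int_{I_\eps(x)}|u(y)-u_\eps(x)|\dd y\le\omega(\eps)^{1/p}.
\end{equation}
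In particular $|u_\eps|\to1$ uniformly. By definition \cite{BN1}, $\deg u$ is the winding number about $0$ of the continuous loop $u_\eps$, for all small $\eps$. It does not depend on $s$, and it is the usual degree when $u$ is continuous.

\begin{lemma}\label{la:degree}
Let $u\in W^{s,\frac1s}(\S^1,\S^1)$.
\begin{enumerate}
\item[(a)] For all $b\in\D$ and $\sigma\in(0,s]$, the map $m_b\circ u$ lies in $W^{\sigma,\frac1\sigma}(\S^1,\S^1)$ and has the same degree as $u$.
\item[(b)] If $\deg u\ne0$, there is a $b\in\D$ with $\int_{\S^1}u\circ m_b=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The energy is finite because $m_b$ is Lipschitz and $|u(x)-u(y)|\le2$. The Lipschitz bound and \eqref{eq:vmo} show that $(m_b\circ u)_\eps-m_b\circ u_\eps\to0$ uniformly, so these two loops have the same winding number for small $\eps$. Once $|u_\eps|>|b|$, the homotopy $m_{tb}\circ u_\eps$, $t\in[0,1]$, avoids $0$ and joins the second loop to $u_\eps$.

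(b) Consider the continuous function on $\D$
\[
U(b)\coloneqq\frac1{2\pi}\int_{\S^1}u\circ m_b=\frac1{2\pi}\int_{\S^1}u(z)\,\frac{1-|b|^2}{|z-b|^2}\dd z .
\]
Let $b=(1-\eps)x$ with $x\in\S^1$, so that $1-|b|^2\le2\eps$. For $y\in I_\eps(x)$ and $z\in\S^1$ we have $|y-b|\le2\eps\le2|z-b|$, and hence $|y-z|\le3|z-b|$. By Jensen's inequality,
\[
|U(b)-u_\eps(x)|^p\le\frac1{2\eps}\int_{I_\eps(x)}\frac1{2\pi}\int_{\S^1}|u(z)-u(y)|^p\,\frac{1-|b|^2}{|z-b|^2}\dd z\dd y\le\frac9{2\pi}\,\omega(\eps).
\]
So for small $\eps$ the loop $x\mapsto U((1-\eps)x)$ has winding number $\deg u\neq0$. Hence $U$ has a zero.
\end{proof}

\section{Identity is minimizing for \texorpdfstring{$s=\frac16$}{s=1/6}}\label{s:six}

\begin{theorem}\label{th:six}
Let $u\in W^{\frac16,6}(\S^1,\S^1)$ have degree one. Then $E_{1/6}(u)\ge E_{1/6}(\id)$, and equality implies $u\in\M$.
\end{theorem}

\begin{proof}
By Lemma~\ref{la:degree}(b) we can choose $b$ so that $v\coloneqq u\circ m_b$ has mean zero. Set
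\[
X\coloneqq|v(x)-v(y)|^2,\qquad Y\coloneqq|x-y|^2 .
\]
By \eqref{eq:inv} we have $E_{1/6}(u)=\iint X^3/Y$, while $E_{1/6}(\id)=\iint Y^2$. For $\xi,\eta\in\S^1$,
\[
|\xi-\eta|^4=6-8\Re(\xi\overline\eta)+2\Re(\xi^2\overline\eta^2).
\]
Since $v$, $x$ and $x^2$ have mean zero, this gives
\[
\iint X^2=24\pi^2+2\Big|\int_{\S^1}v^2\Big|^2,\qquad\iint Y^2=24\pi^2 .
\]
Now integrate the identity
\[
\frac{X^3}{Y}-Y^2=\frac32\,(X^2-Y^2)+\frac{(X-Y)^2(2X+Y)}{2Y}
\]
over $\S^1\times\S^1$. We obtain
\[
E_{1/6}(u)-E_{1/6}(\id)=3\Big|\int_{\S^1}v^2\Big|^2+\iint\frac{(X-Y)^2(2X+Y)}{2Y}\ \ge\ 0 .
\]

If equality holds, then $X=Y$ a.e. In terms of the scalar product of $\R^2$, this says that $\langle v(x),v(y)\rangle=\langle x,y\rangle$ for a.e.\ $(x,y)$. By Fubini's theorem there are linearly independent $y_1,y_2\in\S^1$ such that this relation holds at $(y_1,y_2)$, and at $(x,y_1)$ and $(x,y_2)$ for a.e.\ $x$. The linear map $O$ with $Oy_j=v(y_j)$ is then orthogonal, and $\langle v(x)-Ox,Oy_j\rangle=0$ for $j=1,2$. So $v=O$ a.e., that is, $u=O\circ m_{-b}$. As $\deg u=1$, the map $O$ is a rotation, and $u\in\M$.
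\end{proof}

\section{Averaging over M\"obius transforms of the target}\label{s:average}

\begin{theorem}\label{th:average}
Let $1<p<q<\infty$. There is a finite, nonzero, positive measure $\mu$ on $\D$ such that
\begin{equation}\label{eq:average}
|\xi-\eta|^p=\int_\D|m_b(\xi)-m_b(\eta)|^q\dd\mu(b)\qquad\text{for all }\xi,\eta\in\S^1 .
\end{equation}
\end{theorem}

We first use M\"obius invariance to find a family of averages that differ only by a dilation of $|\xi-\eta|$. Integrating over the dilations then produces a pure power.

\begin{proof}
The kernel
\[
k(z,w)\coloneqq\frac{1}{1+\rho(z,w)^2}=\frac{(1-|z|^2)(1-|w|^2)}{|1-\overline zw|^2}
\]
and the measure $\lambda$ are $\M$-invariant. Hence so is the following integral, and there is a measurable function $\Psi\colon[0,\infty)\to(0,\infty]$ with
\[
\int_\D k(z,w_1)^{q/2}\,k(z,w_2)^{q/2}\dd\lambda(z)=\Psi\big(\rho(w_1,w_2)\big).
\]
We will not need to compute $\Psi$.

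For $\tau>0$ define $r=r(\tau)\in(0,1)$ by $\tau=\frac r{1-r^2}$. Given $\xi\ne\eta$ in $\S^1$, take $w_1=r\xi$ and $w_2=r\eta$. Then $\rho(w_1,w_2)=\tau|\xi-\eta|$, and
\[
k(z,w_1)^{1/2}\,k(z,w_2)^{1/2}=\frac{(1-r^2)(1-|z|^2)}{|1-r\overline z\xi|\,|1-r\overline z\eta|}.
\]
This denominator is the one in the first formula of \eqref{eq:mob} for $b=-rz$. Therefore
\begin{equation}\label{eq:dilation}
|\xi-\eta|^q\,\Psi\big(\tau|\xi-\eta|\big)=\int_\D|m_{-rz}(\xi)-m_{-rz}(\eta)|^q\,W(\tau,z)\dd\lambda(z),
\end{equation}
where
\[
W(\tau,z)\coloneqq\Big(\frac{(1-r^2)(1-|z|^2)}{1-r^2|z|^2}\Big)^q>0 .
\]
Multiply \eqref{eq:dilation} by $\tau^{q-p-1}$ and integrate over $\tau\in(0,\infty)$. Rescaling $\tau$ on the left, we get
\begin{equation}\label{eq:unnormalized}
C\,|\xi-\eta|^p=\int_\D|m_b(\xi)-m_b(\eta)|^q\dd\nu(b).
\end{equation}
Here $C\coloneqq\int_0^\infty\Psi(\tau)\tau^{q-p-1}\dd\tau\in(0,\infty]$, and $\nu$ is the image of the positive measure $W(\tau,z)\,\tau^{q-p-1}\dd\lambda(z)\dd\tau$ under $(\tau,z)\mapsto-r(\tau)z$. Neither depends on $\xi$ or $\eta$.

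It remains to check that both are finite. The substitution $t=\frac{1-|z|^2}{1-r^2|z|^2}$ in polar coordinates, together with $1-r^2=r/\tau\le\min\{1,\tau^{-1}\}$, gives
\[
\int_\D W(\tau,z)\dd\lambda(z)=(1-r^2)^{q-1}\int_0^1t^{q-2}\dd t\le\frac{\min\{1,\tau^{1-q}\}}{q-1}.
\]
Since $1<p<q$, it follows that
\[
\nu(\D)\le\frac1{q-1}\Big(\int_0^1\tau^{q-p-1}\dd\tau+\int_1^\infty\tau^{-p}\dd\tau\Big)<\infty .
\]
The right-hand side of \eqref{eq:unnormalized} is at most $2^q\nu(\D)$, so $C<\infty$ as well. Thus $\mu\coloneqq\nu/C$ satisfies \eqref{eq:average} for $\xi\ne\eta$. For $\xi=\eta$ both sides vanish.
\end{proof}

\section{Global uniqueness: Proof of Theorem~\ref{th:main}}\label{s:proof}

Let $0<\sigma<s<1$, and take $\mu$ from Theorem~\ref{th:average} with $p=\frac1s$ and $q=\frac1\sigma$. Put $\xi=u(x)$ and $\eta=u(y)$ in \eqref{eq:average}, divide by $|x-y|^2$, and integrate. By Tonelli's theorem,
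\begin{equation}\label{eq:energies}
E_s(u)=\int_\D E_\sigma(m_b\circ u)\dd\mu(b),\qquad E_s(\id)=\mu(\D)\,E_\sigma(\id).
\end{equation}
The second formula is the first one for $u=\id$, combined with \eqref{eq:inv}.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Every $u\in\M$ gives equality, by \eqref{eq:inv}. The case $s=\frac16$ is therefore settled by Theorem~\ref{th:six}. For $s>\frac16$, use \eqref{eq:energies} with $\sigma=\frac16$ to write
\[
E_s(u)-E_s(\id)=\int_\D\Big(E_{1/6}(m_b\circ u)-E_{1/6}(\id)\Big)\dd\mu(b).
\]
By Lemma~\ref{la:degree}(a), each $m_b\circ u$ is a degree one map in $W^{\frac16,6}(\S^1,\S^1)$. So the integrand is nonnegative by Theorem~\ref{th:six}, and $E_s(u)\ge E_s(\id)$. If equality holds, the integrand vanishes for at least one $b$, since $\mu\ne0$. For this $b$, Theorem~\ref{th:six} gives $m_b\circ u\in\M$, and hence $u\in\M$.
\end{proof}

\section{Consequences for the minimal energy}\label{s:consequences}

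Formula \eqref{eq:energies} holds for all degrees and all exponents. It shows that the identity passes from non-minimizing to minimizing only once as $s$ increases.

\begin{corollary}
For every $d\in\mathbb Z$, the function $s\mapsto\#_sd\,/\,E_s(\id)$ is nondecreasing on $(0,1)$. Moreover, there is an $s_*\in[\frac18,\frac16]$ such that $\id$ is a degree one minimizer of $E_s$ for all $s>s_*$ and for no $s<s_*$.
\end{corollary}

\begin{proof}
Let $\sigma<s$ and let $u\in W^{s,\frac1s}(\S^1,\S^1)$ have degree $d$. By \eqref{eq:energies} and Lemma~\ref{la:degree}(a),
\[
E_s(u)\ge\mu(\D)\,\#_\sigma d=\frac{E_s(\id)}{E_\sigma(\id)}\,\#_\sigma d .
\]
Taking the infimum over $u$ proves the monotonicity. For $d=1$ the quotient $\#_s1/E_s(\id)$ is at most $1$. It equals $1$ for $s\ge\frac16$ by Theorem~\ref{th:main}, and it is less than $1$ for $s<\frac18$ by \cite[Theorem 1.1]{MMSa}.
\end{proof}

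We do not know whether $s_*=\frac18$. By the corollary, it would suffice to show that $\id$ is minimizing for the single value $s=\frac18$.

\end{document}
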